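\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\Prym}{\mathrm{Prym}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\kbar}{{\overline{k}}}
\renewcommand{\phi}{\varphi}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

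\begin{document}
\title{Prym varieties in genus $3$ over arbitrary fields and local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an arbitrary local ring, we give equations for every unramified double cover of a smooth curve of genus $3$, and for a curve of genus $2$ whose Jacobian is its Prym variety. Residue characteristic $2$ and hyperelliptic fibres are allowed. We also determine the fibres of the Prym map over any field, for non-hyperelliptic covering curves, and count the fibre over a Jacobian exactly when the field is finite. As an application, we show that every principally polarised Abelian surface over every field is a Prym variety over that field, and that every Jacobian of a smooth genus $2$ curve comes from a smooth plane quartic.
\end{abstract}
\maketitle

\section{Introduction}

In this article, we study the Prym construction in genus $3$ with no restriction on the characteristic. The starting point is a theorem of Bruin \cite[Theorem~5.1]{bruin}. Over a field of characteristic $0$, an unramified double cover $D$ of a smooth plane quartic $C$ is given by ternary quadratic forms $Q_1,Q_2,Q_3$ through
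\begin{equation}\label{eq:bruin}
C: Q_1Q_3=Q_2^2,\qquad D: Q_1=r^2,\ Q_2=rs,\ Q_3=s^2,
\end{equation}
and $\Prym(D/C)$ is the Jacobian of $y^2=-\det(Q_1+2xQ_2+x^2Q_3)$. Three further cases of his theorem treat curves $C$ that are hyperelliptic over a $\PP^1$. The description over $\CC$ is older \cite[Exercise~VI.F]{acgh}. The quartic case is also available in odd characteristic (\cite{celik}, \cite[Theorem~4.5]{frei}), and there is an analogue in genus $4$ away from characteristic $2$ \cite{bs}. Achter and Casalaina-Martin \cite{acm} have since constructed Prym schemes over general bases, and Ciurca \cite{ciurca} has independently treated fields of characteristic $2$.

We extend all cases of Bruin's theorem to an arbitrary local ring (see Theorem~\ref{thm:main}). For plane quartics the result is the following. Every unramified double cover comes from a form
$$\Phi=z^2-(l_1x_1+l_2x_2)z+Q_1x_1^2+Q_2x_1x_2+Q_3x_2^2,$$
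with $l_i$ linear and $Q_i$ quadratic in $u,v,w$, by means of
$$C: Q_2^2-4Q_1Q_3=l_1l_2Q_2-l_2^2Q_1-l_1^2Q_3,\qquad
D:\left\{\begin{array}{rcl}
r^2-l_1r+Q_1&=&0\\
2rs-l_1s-l_2r+Q_2&=&0\\
s^2-l_2s+Q_3&=&0.
\end{array}\right.$$
Its Prym variety is the Jacobian of
$$F:y^2+h(x_1,x_2)y=f(x_1,x_2),$$
where $h,f$ are the integral discriminant polynomials (Section~\ref{sec:quad}) of $\Phi$ as a quadratic form in $u,v,w,z$. In characteristic $0$, the threefold $\Phi=0$ and its fibrations in conics and in quadrics are well known (\cite{iliev}, \cite[Section~6]{frei}). We reach the hyperelliptic fibres through two degenerations of this threefold.

We then determine which Abelian surfaces occur. There turn out to be no exceptions, even over $\FF_2$.

\begin{theorem}\label{thm:onto}
Let $R$ be a field or, more generally, a local ring that is henselian or has infinite residue field. Every principally polarised Abelian surface $A$ over $R$ is isomorphic, with its polarisation, to $\Prym(D/C)$ for an unramified double cover of a smooth genus $3$ curve $C$ over $R$. If the geometric closed fibre of $A$ is the Jacobian of a smooth curve, then $C$ can be taken to be a smooth plane quartic.
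\end{theorem}

The last condition is also necessary, by Theorem~\ref{thm:main}. Bruin \cite[Section~7]{bruin} realises Jacobians over number fields by taking a sufficiently general plane section of the Kummer surface. That argument is not available over a small finite field. Over finite fields of odd characteristic, Aubry and Haloui \cite[Proposition~13]{ah} realise Jacobians using hyperelliptic curves $C$.

To handle all fields, we extend the non-hyperelliptic part of Verra's description \cite{verra} of the fibre of the Prym map from $\CC$ to an arbitrary field (see Proposition~\ref{prop:fibre}). This includes the covers that are not defined by rational plane sections of the Kummer surface, whose existence is noted in \cite[Section~1]{bruin}. With these included, the fibre can be counted.

\begin{theorem}\label{thm:count}
Let $F$ be a smooth curve of genus $2$ over $\FF_q$, with Frobenius polynomial $X^4+a_1X^3+a_2X^2+qa_1X+q^2$. Suppose that $F$ has $n_1$ rational Weierstrass points and $n_2$ pairs of quadratic conjugate ones. Consider the unramified double covers $D/C$ of smooth plane quartics over $\FF_q$, together with a polarised isomorphism $\Jac(F)\to\Prym(D/C)$. The number of their isomorphism classes, each weighted by $1/\#\Aut$, is
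$$q^3-q^2+q-a_2-\binom{n_1}{2}+n_2-\sum_\rho\sgn(\rho).$$
Here $\rho$ runs over the Frobenius-stable partitions of the Weierstrass points into three pairs whose binary quadratic forms are linearly independent, and $\sgn(\rho)$ is the sign of Frobenius on the three pairs. For even $q$ the sum is empty.
\end{theorem}

For odd $q$, Bergvall \cite{bergvall} has counted plane quartics with a non-zero $2$-torsion class, without prescribing the Prym variety.

\section{Preliminaries}

Throughout, $R$ is a local ring with residue field $k$. We call a curve hyperelliptic if it is so over an algebraic closure. We write $\vx=(x_1,x_2)$ and $\vu=(u,v,w)$.

\subsection{Covers and Prym schemes}\label{sec:covers}

By a \emph{cover} we mean a finite \'etale morphism $\pi:D\to C$ of degree $2$ between smooth proper curves with geometrically connected fibres, where $C$ has genus $3$. Its involution is denoted by $\iota$. The norm $\Nm:\Jac(D)\to\Jac(C)$ is smooth, because $\pi^*$ is injective on differentials in every fibre. The identity component of its kernel is the Abelian scheme $\Prym(D/C)$. The polarisation of $\Jac(D)$ restricts to twice a principal polarisation of $\Prym(D/C)$ \cite[Theorem~A]{acm}. These constructions commute with base change.

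We use the usual relative canonical model of $C$; compare \cite{cp}. Let $u,v,w$ be a basis of $H^0(C,\omega_C)$ over $R$. By the description of genus $3$ curves over fields and Nakayama's lemma, there is $Y\in H^0(C,\omega_C^2)$ such that $u,v,w,Y$ generate the canonical ring, with one relation
\begin{equation}\label{eq:sigma}
b(\vu)=tY\qquad(t\in R)
\end{equation}
of degree $2$ and one relation of degree $4$. We write $\Sigma\subset\PP(1,1,1,2)$ for the surface \eqref{eq:sigma} and $\Sigma^\circ$ for its open part $\vu\ne0$, which contains $C$. The element $t$ is a unit exactly if $C_k$ is non-hyperelliptic. Otherwise the relation of degree $4$ can be taken monic in $Y$, and $C$ modulo $t$ is a double cover of the smooth conic $b=0$.

\subsection{Covers of hyperelliptic curves}

The next lemma is classical away from characteristic $2$ (see \cite{mumford}).

\begin{lemma}\label{lem:hyp}
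Let $D/C$ be a cover over an algebraically closed field, with $C$ hyperelliptic. The hyperelliptic involution lifts to involutions $\sigma_1$ and $\sigma_2=\iota\sigma_1$ of $D$. The curves $F_i=D/\sigma_i$ have genera $\{1,1\}$ or $\{0,2\}$, and $D=F_1\times_{\PP^1}F_2$. The curve $D$ is hyperelliptic exactly in the second case.
\end{lemma}

\begin{proof}
The hyperelliptic involution acts as $-1$ on the Jacobian, hence trivially on $H^1(C,\ZZ/2)$. It therefore lifts, and $D\to\PP^1$ is Galois of degree $4$. Some inertia group is non-trivial and none contains $\iota$. So the group is not cyclic, and the non-trivial inertia groups are among the $\langle\sigma_i\rangle$. Thus the two maps $F_i\to\PP^1$ have disjoint branch loci, and their fibre product is smooth and equal to $D$. Comparing degrees of differents gives $16=2(2g(F_1)+2)+2(2g(F_2)+2)$.

If one genus is $0$, then $D$ is hyperelliptic. If both are $1$, write $F_i:y_i^2+h_iy_i=f_i$, with $h_i,f_i$ binary forms of degrees $2,4$. The sheaf $\omega_D=\pi^*\omega_C$ is the pull-back of $\sO_{\PP^1}(2)$, and its sections are spanned by the binary quadratic forms and $y_1,y_2$. These embed $D$.
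\end{proof}

\subsection{Families of conics and quadrics}\label{sec:quad}

Let $\Phi=\sum_{i\le j}c_{ij}z_iz_j$ be a quadratic form. If $\Phi$ is ternary, its half-discriminant is
$$\delta(\Phi)=4c_{11}c_{22}c_{33}+c_{12}c_{13}c_{23}-c_{11}c_{23}^2-c_{22}c_{13}^2-c_{33}c_{12}^2.$$
If $\Phi$ is quaternary, we put
$$h=c_{12}c_{34}+c_{13}c_{24}+c_{14}c_{23},\qquad
f=\tfrac14\bigl(\det(\partial_i\partial_j\Phi)-h^2\bigr)\in\ZZ[c_{ij}],$$
and $\Delta(\Phi;y)=y^2+hy-f$.

Suppose that a linear substitution $g$ changes $(h,f)$ to $(h',f')$. Over the universal coefficient ring we have $h'^2+4f'=\det(g)^2(h^2+4f)$, so $h'\equiv\det(g)h\pmod 2$. Hence the rule $2y'+h'=\det(g)(2y+h)$ is an integral substitution for $y$, compatible with composition. Scaling $\Phi$ only scales $y$. The equations $\Delta=0$ therefore glue, for any family of quadric surfaces, to a flat double cover of the base. We call it the \emph{discriminant cover}.

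\begin{lemma}\label{lem:conic}
Let $\Phi$ be a ternary form over a scheme $Z$.
\begin{itemize}
\item[(i)] If $\Phi$ is the square of a linear form (possibly zero) at a geometric point, then $\delta(\Phi)$ vanishes to order at least $2$ there.
\item[(ii)] If there is no such point, then \'etale locally $\Phi\simeq z_1z_2+cz_3^2$, with $c$ a unit multiple of $\delta(\Phi)$. The scheme of lines contained in the conics $\Phi=0$ is an \'etale double cover of $\{\delta(\Phi)=0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i): We may assume that all coefficients except $c_{33}$ vanish at the point. Each term of $\delta$ contains at least two such factors.

(ii): The polar form is locally non-degenerate on some plane. This plane splits off and becomes hyperbolic \'etale locally. The line $z_1=\mu z_2+\nu z_3$ lies on the conic exactly if $\mu=\nu=c=0$. The same holds with $z_1,z_2$ interchanged, and these two charts contain all the lines.
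\end{proof}

\begin{lemma}\label{lem:quadric}
Let $Z$ be a smooth curve over an algebraically closed field and let $\Phi$ be a quaternary form over $Z$. If $\Phi=0$ is a smooth threefold in $Z\times\PP^3$, then the discriminant cover is a smooth curve.
\end{lemma}

\begin{proof}
Let $\xi$ be a local parameter at a point of $Z$. The singular points of the fibre form a linear space. It misses $\partial\Phi/\partial\xi=0$, so it is at most a point. The fibre is thus smooth or a cone over a smooth conic. Over the completed local ring we can then write
$$\Phi=z_1z_2+dz_3^2+d'z_3z_4+d''z_4^2$$
with $d$ a unit, so that $\Delta=y^2+d'y+dd''$. A singular point of $\Delta=0$ would give the singular point $(0:0:y:d)$ of the threefold.
\end{proof}

\section{Models for curves of genus $5$ with an unramified involution}

We define two kinds of models. Each provides a family of conics over a surface $\Sigma^\circ$ of the form \eqref{eq:sigma}, and a family of quadric surfaces. The scheme $C\subset\Sigma^\circ$ is the locus $\delta=0$ of singular conics, $D$ is the scheme of lines in the conics, and $F$ is defined by the polynomial $\Delta$ of the quadrics. We call a model \emph{smooth} if $C$ is smooth of relative dimension $1$.

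\begin{definition}
A \emph{model of type I} consists of $t\in R$, quadratic forms $a(\vx)$ and $b(\vu)$, and a form
$$\Phi=z^2-L(\vx,\vu)z+Q(\vx,\vu)$$
with $L,Q$ of bidegrees $(1,1),(2,2)$, such that $t$ or $\disc(a)$ is a unit. We regard $\Phi+Ya$ as a quadratic form in $(\vx,z)$ and $\Phi+eb$ as a quadratic form in $(\vu,z)$, and put
$$\begin{array}{llll}
C:&b=tY,&\delta(\Phi+Ya)=0,&(\vu:Y)\in\PP(1,1,1,2),\\
F:&a=te,&\Delta(\Phi+eb;y)=0,&(\vx:e:y)\in\PP(1,1,2,3).
\end{array}$$
\end{definition}

The coefficient of $Y^2$ in $\delta(\Phi+Ya)$ is $-\disc(a)$, so $C$ lies in $\Sigma^\circ$. No conic passes through the point $\vx=0$, so every line in one has the form $z=x_1r+x_2s$. Hence $D$ is defined by $b=tY$ and the vanishing of the three coefficients of the binary form $(\Phi+Ya)|_{z=x_1r+x_2s}$.

If $t$ is a unit, we can eliminate $Y$ and $e$ and replace $\Phi$ by $\Phi+ab/t$. The result is a \emph{quartic model}, meaning one with $t=1$ and $a=b=0$. These are the models displayed in the introduction.

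\begin{definition}
A \emph{model of type II} consists of $t\in R$ and a form
$$\Psi=\phi(\alpha,\beta,z)+\alpha B_1+\beta B_2+zB_3+N.$$
Here $\phi$ is a quadratic form, monic in $z$, with $\delta(\phi)$ a unit, and $B_i,N$ have bidegrees $(1,1),(2,2)$ in $(\vx,\vu)$. We put $b=uw-v^2$ and consider the relations
\begin{align}
t\alpha&=x_1u+x_2v,& t\beta&=x_1v+x_2w,\label{eq:r1}\\
Yx_1&=w\alpha-v\beta,& Yx_2&=u\beta-v\alpha.\label{eq:r2}
\end{align}
The quadric over $\vx\in\PP^1$ is defined by $\Psi=0$ and \eqref{eq:r1} in the variables $(\alpha,\beta,z,\vu)$, and $F\to\PP^1$ is the discriminant cover. The conic over $(\vu:Y)\in\Sigma^\circ$ is defined by $\Psi=0$, \eqref{eq:r1} and \eqref{eq:r2} in the variables $(\alpha,\beta,z,\vx)$.
\end{definition}

Explicitly, on the chart $x_2=1$ we obtain a quaternary form in $(\alpha,\beta,z,u)$ by substituting
\begin{equation}\label{eq:chartF}
v=t\alpha-x_1u,\qquad w=t\beta-x_1v.
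\end{equation}
On the chart $u=1$, where $w=v^2+tY$, we obtain a ternary form $\Psi'$ in $(\alpha,x_2,z)$ by substituting
\begin{equation}\label{eq:chartC}
x_1=t\alpha-vx_2,\qquad\beta=v\alpha+Yx_2.
\end{equation}
The charts $x_1=1$ and $w=1$ follow from the symmetry $(u,x_1,\alpha)\leftrightarrow(w,x_2,\beta)$ of the relations. At the remaining points of $\Sigma^\circ$ the element $t$ is invertible. Where $t$ is invertible, we can replace $\vx$ by $t\vx$ and eliminate $\alpha,\beta$. This gives the quartic model
\begin{equation}\label{eq:elim}
\Phi=\phi(\alpha_0,\beta_0,z)+t(\alpha_0B_1+\beta_0B_2+zB_3)+t^2N,
\end{equation}
where $\alpha_0=x_1u+x_2v$ and $\beta_0=x_1v+x_2w$.

We also need a global equation for $C$. Take $t$ and all coefficients to be indeterminates and expand $\delta(\Phi)=\delta(\phi)b^2+tG_1+t^2G_2$, with $G_1$ free of $t$. On the chart $u=1$ we have $\Phi=\Psi'(x_1+vx_2,tx_2,z)$, so $\delta(\Phi)=t^2\delta(\Psi')$. Setting $Y=0$ shows that $G_1$ vanishes on $b=0$, say $G_1=bH$. Therefore $C$ is the projective scheme
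\begin{equation}\label{eq:CII}
b=tY,\qquad\delta(\phi)Y^2+HY+G_2=0.
\end{equation}

We now show that every cover over $R$ has a model. Extend $u,v,w$ to a basis $u,v,w,r,s$ of $H^0(D,\omega_D)$. Since $\omega_D=\pi^*\omega_C$, the polynomial
\begin{equation}\label{eq:norm}
\Nm(z-x_1r-x_2s)=(z-x_1r-x_2s)(z-x_1\iota^*r-x_2\iota^*s)
\end{equation}
has coefficients in the canonical ring of $C$.

\begin{prop}\label{prop:I}
A cover over $R$ with $D_k$ non-hyperelliptic has a smooth model of type I.
\end{prop}

\begin{proof}
Take $b,t$ from \eqref{eq:sigma} and write \eqref{eq:norm} as $\Phi+Ya$. This form factors on $D$, so $\delta(\Phi+Ya)$ vanishes on $C$. The two factors are distinct at each point of $D_\kbar$, because the canonical map separates $P$ from $\iota P$. We claim that $\delta(\Phi+Ya)$ does not vanish identically on $\Sigma_\kbar$.

Suppose first that $t$ is a unit, so that $\Sigma_\kbar=\PP^2$. The points where the form is a square make up a closed set that misses $C$, hence a finite set. If the claim failed, Lemma~\ref{lem:conic} would give an \'etale double cover of the complement of this set, restricting to $D_\kbar$ over $C_\kbar$. That complement is simply connected by purity of the branch locus. This contradicts the connectedness of $D_\kbar$.

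Now suppose that $t$ is not a unit. Adding linear forms in $\vu$ to $r,s$ does not change $a$ over $\kbar$. So, up to a linear change of $\vx$, we may compute $a$ with $(r,s)=(y_1,y_2)$ as in the proof of Lemma~\ref{lem:hyp}. Writing $\bar y_i=\iota^*y_i$, we get
$$\Nm(x_1y_1+x_2y_2)=-f_1x_1^2+(y_1\bar y_2+\bar y_1y_2)x_1x_2-f_2x_2^2.$$
The $f_i$ are quadratic forms in $\vu$. The middle coefficient is not, since $\sigma_1$ changes it by $(y_1-\bar y_1)(y_2-\bar y_2)\ne0$. So $a$ is a non-zero multiple of $x_1x_2$ over $\kbar$, and $\disc(a)$ is a unit. Then $\delta(\Phi+Ya)$ is non-zero at $(0:0:0:1)\in\Sigma_\kbar$.

This proves the claim. It follows that $\delta(\Phi+Ya)$ is a unit multiple, modulo $b-tY$, of the degree $4$ relation of $C$. By Lemma~\ref{lem:conic}, the scheme of lines is an \'etale double cover of $C$. The first factor of \eqref{eq:norm} maps $D$ to it. This map is an isomorphism on the closed fibre, hence an isomorphism.
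\end{proof}

\begin{prop}\label{prop:II}
A cover over $R$ with $D_k$ hyperelliptic has a smooth model of type II, with $t$ in the maximal ideal.
\end{prop}

\begin{proof}
The quotient $C_k$ is hyperelliptic as well, so the element $t$ of \eqref{eq:sigma} is not a unit.

\emph{Reduction to a regular base.} Consider the Hilbert scheme that parametrises the two equations of a smooth curve $C$ as in Section~\ref{sec:covers}, a tricanonically embedded curve $D\subset\PP^{19}$ of genus $5$, and an \'etale double cover $D\to C$. Equations, \'etale covers and bases of $H^0(\omega_D^3)$ all lift along nilpotent thickenings. So this scheme is smooth over $\ZZ[t]$. Our cover is pulled back from one of its local rings. We may therefore assume that $R$ and $R_1=R/(t)$ are regular and that $t\ne0$.

\emph{The cover modulo $t$.} Over $R_1$, the curve $C$ is a double cover of the conic $\Gamma:b=0$, with involution $\sigma$. The \'etale double cover $\mathrm{Isom}_C(D,\sigma^*D)$ of $C$ is trivial on $C_\kbar$ by Lemma~\ref{lem:hyp}. It is thus pulled back from an \'etale double cover of $\mathrm{Spec}(R_1)$, which parametrises the lifts of $\sigma$.

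Let $\sigma_1$ be the universal lift. No inertia group of $D/\Gamma$ contains $\iota$, so at each point either $D\to D/\sigma_1$ or $D/\sigma_1\to\Gamma$ is \'etale. Hence $D/\sigma_1$ is a smooth relative curve, whose fibres are the quotients of the fibres. Its genus is locally constant, and it equals $0$ and $2$ for the two lifts over $\kbar$. So each lift is defined over $R_1$.

Let $\Lambda$ be the quotient of genus $0$. The line bundle $\sO_\Lambda/\sO_\Gamma$ on $\Gamma$ has degree $-1$. Therefore $\Gamma\simeq\PP^1$, with coordinates $p_1,p_2$, and $\Lambda$ is a smooth conic $\phi(p_1,p_2,p_3)=0$, monic in $p_3$. Since $\omega_D$ is the pull-back of $\sO_{\PP^1}(2)$, we can choose the basis over $R$ so that
$$(u,v,w,r,s)\equiv(p_1^2,\,p_1p_2,\,p_2^2,\,p_1p_3,\,p_2p_3)\pmod t.$$
Then $uw-v^2=\epsilon b+tb'$ for a unit $\epsilon$ and a quadratic form $b'$. After replacing $Y$ by $\epsilon Y+b'$, we have $b=uw-v^2$.

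\emph{The cover modulo $t^2$.} Lift $\phi$ to $R$. We can write
$$\Nm(z-x_1r-x_2s)=\phi(\alpha_0,\beta_0,z)+t\bigl(zB_3+N_1+a_1(\vx)Y\bigr),$$
with $B_3,N_1$ of bidegrees $(1,1),(2,2)$. Substitute $\vx=(-v,u)$ and $z=us-vr$, in the canonical ring of $D$. The left hand side becomes $0$. Moreover $\alpha_0=0$, $\beta_0=tY$ and $z\equiv0\pmod t$, so the term $\phi$ is divisible by $t^2$. Dividing by $t$ and cancelling $p_1^2$, we find that over $R_1$
$$N_1\bigl((-p_2,p_1),(p_1^2,p_1p_2,p_2^2)\bigr)+a_1(-p_2,p_1)Y=0.$$
Both terms vanish, because $1$ and $Y$ are independent over $R_1[p_1,p_2]$.

Thus $a_1=ta_2$, and we absorb $a_1Y=a_2b$ into $N_1$. Modulo $t$, the form $N_1$ still vanishes on the parametrised curve above, which is the complete intersection $\alpha_0=\beta_0=0$ in $\PP^1\times\PP^2$. The Koszul complex and $H^1(\PP^1\times\PP^2,\sO)=0$ give $N_1=\alpha_0B_1+\beta_0B_2+tN$. So \eqref{eq:norm} has the shape \eqref{eq:elim}, and we have a model of type II.

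Since $\delta(\Phi)$ vanishes on $C$ and $t\ne0$, the equations \eqref{eq:CII} hold on $C$. They define $C$, because $\delta(\phi)$ is a unit. The generic fibre of $D$ is non-hyperelliptic, so there \eqref{eq:norm} identifies $D$ with the scheme of lines. Both are \'etale covers of the normal scheme $C$, by Lemma~\ref{lem:conic}, so they agree everywhere.
\end{proof}

\section{The Prym variety over a local ring}

Fix one of the two types. The smooth models form an open subscheme $S$ of the affine space over $\ZZ$ on $t$ and the coefficients. We work with the universal model over $S$.

In each geometric fibre, $C$ is a smooth complete intersection. So $\Sigma$ is smooth along $C$ and $\delta$ vanishes there to order $1$. By Lemma~\ref{lem:conic}, the map $D\to C$ is \'etale of degree $2$. The generic fibre of $D$ is an intersection of three quadrics in $\PP^4$, hence geometrically connected. As $D$ is smooth and proper over $S$, so are all its fibres. Thus $D/C$ is a cover.

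We now examine the geometric fibres of $F$. The local form in Lemma~\ref{lem:conic}(ii) shows that the total space of the conics is smooth whenever $\Sigma^\circ$ is.

\medskip
\noindent\emph{Case $t\ne0$}: We may use a quartic model. The total spaces of the conics and of the quadrics are the same threefold, namely the double cover $\Phi=0$ of $\PP^1\times\PP^2$. It is smooth, so $F$ is smooth by Lemma~\ref{lem:quadric}.

\medskip
\noindent\emph{Case $t=0$, type II}: By symmetry it is enough to consider the quadrics over the chart $x_2=1$. By \eqref{eq:chartF}, each of them meets the plane $u=0$ in the smooth conic $\phi=0$. So their total space is smooth where $u=0$. Its part $u=1$ is identified, by $v=-x_1$ and $Y=\beta-v\alpha$, with the part $x_2=1$ of the total space of the conics \eqref{eq:chartC}, which is smooth. Again $F$ is smooth by Lemma~\ref{lem:quadric}.

\medskip
\noindent\emph{Case $t=0$, type I}: We may take $a=x_1x_2$. Let $\Phi_1(\vu,z)$ and $\Phi_2(\vu,z)$ be the values of $\Phi$ at $\vx=(1,0)$ and $(0,1)$. One equation of $D$ eliminates $Y$, and the others are
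$$b=\Phi_1(\vu,r)=\Phi_2(\vu,s)=0.$$
So the smooth curve $D$ is faithfully flat over the conic $b=0$ and over each curve $b=\Phi_i=0$ in $\PP^3$. These curves are therefore smooth. Hence $\delta(b)\ne0$, and the total space of each pencil $\Phi_i+eb$ is smooth.

By Lemma~\ref{lem:quadric}, the affine curves $\Delta(\Phi_i+eb;y)=0$ are smooth. They are in Weierstrass form, since $h$ has degree at most $1$ in $e$ and $f=\delta(b)e^3+\cdots$. The only other point of $F$ is given by $\vx=0$ and $y^2=\delta(b)e^3$. Near it we can normalise the weighted coordinates by $y=e\ne0$. The derivative of $\Delta$ with respect to $e$ at this point is then $2e-3\delta(b)e^2=-e\ne0$. So $x_1,x_2$ are local coordinates on the surface $\Delta=0$. Thus $F$ consists of two elliptic curves $E_1,E_2$ meeting transversally at their origins.

\medskip
The curve $F$ is flat over $S$: it is a complete intersection for type I and a flat double cover of $\PP^1$ for type II. It is therefore a stable curve of genus $2$ of compact type, and $\Jac(F)=\Pic^0(F/S)$ is a principally polarised Abelian scheme.

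\begin{table}[ht]
\begin{tabular}{c|c|l|c}
$C$&$D$&Model&$\Prym(D/C)$\\ \hline
hyperelliptic&hyperelliptic&II, $t=0$&$\Jac(F)$, $F$ smooth\\
hyperelliptic&non-hyp.&I, $t=0$, $a$ split&$E_1\times E_2$\\
hyperelliptic&non-hyp.&I, $t=0$, $a$ non-split&Weil restriction of $E_1$\\
non-hyp.&non-hyp.&I, $t=1$, $a=b=0$&$\Jac(F)$, $F$ smooth
\end{tabular}
\medskip
\caption{The four cases over a field of any characteristic. In the middle rows the conic $b=0$ need not have a rational point.}\label{tab}
\end{table}

\begin{theorem}\label{thm:main}
Let $R$ be any local ring. Every smooth model of type I or II over $R$ defines a cover $D/C$ and a stable genus $2$ curve $F$ of compact type, and
$$\Prym(D/C)\simeq\Jac(F)$$
as principally polarised Abelian schemes over $R$. Every cover over $R$ arises in this way, from type I if $D_k$ is non-hyperelliptic and from type II otherwise. If $R$ is a field, the possibilities are those of Table~\ref{tab}.
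\end{theorem}

\begin{proof}
By the discussion above and Propositions~\ref{prop:I} and~\ref{prop:II}, it remains to construct the isomorphism over $S$. At the generic point, $t$ and $2$ are invertible. Completing the square brings the model to the form $z^2-(Q_1x_1^2+2Q_2x_1x_2+Q_3x_2^2)$. Then $D/C$ is the cover \eqref{eq:bruin}, and $F$ is
$$(y/2)^2=-\det(Q_1x_1^2+2Q_2x_1x_2+Q_3x_2^2).$$
By \cite[Section~5, Case~4]{bruin}, this curve embeds in $\Pic^4(D)$ as a family of classes with $h^0=2$ and norm $\omega_C$, and the embedding induces an isomorphism $\Jac(F)\to\Prym(D/C)$.

The classes with norm $\omega_C$ and positive even $h^0$ form a theta divisor of the Prym variety \cite{mumford}. A theta divisor on a surface that contains a smooth curve of genus $2$ equals that curve. So the isomorphism respects the polarisations.

Over a normal integral noetherian base, a homomorphism between the generic fibres of two Abelian schemes extends uniquely \cite[Proposition~I.2.7]{fc}. Hence the isomorphism and its inverse extend over $S$, and they still respect the polarisations.
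\end{proof}

\section{The fibre of the Prym map over a field}

Let $(A,\lambda)$ be a principally polarised Abelian surface, and let $\sL$ be the pull-back of the Poincar\'e bundle along $(1,\lambda)$. Over an algebraically closed field, $\sL\simeq\sO(\Theta+\Theta^-)$ for every theta divisor $\Theta$ of $\lambda$, where $\Theta^-=[-1]^*\Theta$. The system $|\sL|$ is a $\PP^3$ without base points, and translation by $A[2]$ acts on it.

\begin{lemma}\label{lem:even}
Over any base, $[-1]$ preserves every member of $|\sL|$. Over an algebraically closed field, a member through a point of $A[2]$ is singular at that point.
\end{lemma}

\begin{proof}
On the moduli stack of principally polarised surfaces, the sections of $\sL$ form a vector bundle compatible with base change. Those vanishing at the origin form a subbundle. In characteristic $0$ all sections are even. There $[-1]^*$ is the identity on the bundle, and the differential at the origin is zero on the subbundle. The stack is smooth over $\ZZ$, so both identities hold everywhere. Translation gives the statement at the other points of $A[2]$.
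\end{proof}

We write $g^\dagger$ for the dual of a homomorphism $g$ between principally polarised Abelian varieties. A smooth curve $i:D\subset T$ in an $A$-torsor induces $i_*:\Jac(D)\to A$. We use Matsusaka's criterion (\cite{matsusaka}; see also \cite{acm}), in which $\equiv$ is numerical equivalence over the algebraic closure:
\begin{equation}\label{eq:mats}
D\equiv2\Theta\quad\Longleftrightarrow\quad i_*i_*^\dagger=2.
\end{equation}
Indeed, a divisor class $E$ with associated symmetric endomorphism $m$ satisfies $2D\cdot E=\Tr(m\,i_*i_*^\dagger)$ and $2\Theta\cdot E=\Tr(m)$, and the trace form is definite on symmetric endomorphisms.

For any cover, the inclusion $j:\Prym(D/C)\to\Jac(D)$ satisfies
\begin{equation}\label{eq:jj}
j^\dagger j=2,\qquad jj^\dagger=1-\iota.
\end{equation}
The first identity defines the polarisation. Both sides of the second are $2$ on $\Prym(D/C)$ and $0$ on $\pi^*\Jac(C)$.

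\begin{prop}\label{prop:fibre}
Let $A$ be a principally polarised Abelian surface over any field. The following groupoids are equivalent.
\begin{itemize}
\item[(i)] Covers $D/C$ with $D$ non-hyperelliptic, together with a polarised isomorphism $j:A\to\Prym(D/C)$.
\item[(ii)] Pairs $(T,D)$ of an $A$-torsor $T$ and a smooth curve $D\subset T$ with $D\equiv2\Theta$.
\end{itemize}
The curve $C$ is a plane quartic exactly if $A$ is geometrically the Jacobian of a smooth curve.
\end{prop}

\begin{proof}
Given (i), consider $\psi:D\to\ker(\Nm)$, $P\mapsto[P-\iota P]$. The component $T$ containing its image is an $A$-torsor. If $\psi(P)=\psi(P')$, then $P+\iota P'\sim P'+\iota P$. These divisors are equal since $D$ is non-hyperelliptic, so $P=P'$. The differential of $\psi$ at $P$ is a difference of non-zero vectors representing the canonical images of $P$ and $\iota P$, so it is non-zero. Hence $\psi$ is an embedding. By \eqref{eq:jj} we have $\psi_*=j^\dagger$, and \eqref{eq:mats} gives $D\equiv2\Theta$.

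Given (ii), the curve $D$ is geometrically connected of genus $5$. The points $o\in T$ with $D-o\in|\sL|$ form a torsor under the group scheme $\ker(2\lambda)=A[2]$. The reflection of $T$ in $o$ is independent of $o$, so it descends to an involution $\iota$ of $T$. By Lemma~\ref{lem:even}, it preserves $D$ and has no fixed point on $D$. So $D\to C=D/\iota$ is a cover.

Put $j=i_*^\dagger$. From $i_*\iota=-i_*$ we get $\iota j=-j$, so $j$ maps into $\Prym(D/C)$. By \eqref{eq:mats} we have $j^\dagger j=2$. This means that $j$ pulls the principal polarisation of $\Prym(D/C)$ back to $\lambda$, so $j$ is an isomorphism. Now \eqref{eq:jj} gives $ji_*=1-\iota$, that is,
\begin{equation}\label{eq:diff}
j(P-P')=\psi(P)-\psi(P')\qquad(P,P'\in D),
\end{equation}
where $P-P'\in A$ is the difference in $T$. In particular $\psi$ is injective. A hyperelliptic involution $\sigma$ of $D$ would satisfy $\psi\circ\iota\sigma=\psi$ and $\iota\sigma\ne1$, so there is none.

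The two constructions are functorial and mutually inverse. Starting from (ii), equation \eqref{eq:diff} canonically identifies $(T,D)$ with the pair made from $\psi$. Starting from (i), we recover $j$ as $\psi_*^\dagger$, and we recover $\iota$ because $1-\iota=jj^\dagger$ and $\Aut(D)$ acts faithfully on $\Jac(D)$. The last statement follows from Table~\ref{tab}.
\end{proof}

\begin{remark}\label{rem:ring}
The passage from (ii) to (i) also works for $T=A$ over a local ring, with $D$ a smooth relative divisor. Lemma~\ref{lem:even} again provides $\iota$. The assertions about $j$ can be checked on the closed fibre, by rigidity of homomorphisms.
\end{remark}

For the rest of this section the field is algebraically closed. By Weil's classification, $A$ is either $\Jac(F)$ with $F$ smooth, or a polarised product $E_1\times E_2$. Let $G$ be the group of points of $A[2]$. Let $\sK\subset|\sL|$ be the surface of divisors $\Theta+\Theta^-$, all of which are singular. For $I\subset G$, we write $V_I$ for the set of members of $|\sL|\setminus\sK$ that contain $I$.

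\begin{lemma}\label{lem:smooth}
A member of $|\sL|$ is smooth exactly if it lies outside $\sK$ and misses $G$.
\end{lemma}

\begin{proof}
The conditions are necessary by Lemma~\ref{lem:even}. If $A=E_1\times E_2$, the members outside $\sK$ are the pull-backs of graphs of isomorphisms $E_1/\langle\pm1\rangle\to E_2/\langle\pm1\rangle$. At a point outside $G$ such a curve is \'etale over $E_1$ or $E_2$, hence smooth.

Let $A=\Jac(F)$ and $P\notin G$. The theta divisors through $0$ are $\Theta_y=\{[x-y]:x\in F\}$, for $y\in F$. The tangent direction of $P+\Theta_y$ at $P$ is the canonical image of $y$. A non-zero class has at least one and at most two representations $[x-y]$. So $P+\Theta_y$ contains $-P$ for one or two values of $y$.

The other values of $y$ give members of $\sK$ that are smooth at $P$, with varying tangent direction. As $P$ is not a base point, being singular at $P$ imposes three independent conditions on $|\sL|$. There is thus exactly one member singular at $P$. It is $\Theta+\Theta^-$, for $\Theta$ passing through $P$ and $-P$.
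\end{proof}

\begin{lemma}\label{lem:config}
Let $A=\Jac(F)$.
\begin{itemize}
\item[(i)] The members of $\sK$ through $0$ correspond to the points of the canonical $\PP^1$ of $F$.
\item[(ii)] Each non-zero $\epsilon\in G$ is $[w-w']$ for a unique pair $\{w,w'\}$ of Weierstrass points. The set $V_{\{0,\epsilon\}}$ is the line through $2\Theta_w$ and $2\Theta_{w'}$, with these two points removed. Translation by $\epsilon$ interchanges them.
\item[(iii)] For distinct non-zero $\epsilon,\epsilon'$, the set $V_{\{0,\epsilon,\epsilon'\}}$ is one point if their pairs are disjoint, and is empty otherwise.
\item[(iv)] Suppose $0\in I$ and $\#I\ge4$. Then $V_I$ is empty unless $I$ is the subgroup of order $4$ given by a partition into three pairs whose quadratic forms are linearly dependent. In that case $V_I$ is one point.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\bar y$ for the hyperelliptic conjugate of $y$. We have $\Theta_y^-=\Theta_{\bar y}$, which gives (i).

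(ii): The representations of a non-zero class are $[x-y]$ and $[\bar y-\bar x]$. If the class also equals $[y-x]$, then $x,y$ are Weierstrass points. It follows that $\Theta_y+\Theta_{\bar y}$ contains $\epsilon$ exactly if $y\in\{w,w'\}$. So containing $\epsilon$ is a non-trivial linear condition on the plane of members through $0$, and the resulting line meets $\sK$ as stated. Translation by $[w-w']$ takes $\Theta_w$ to $\Theta_{w'}$.

(iii): Two of these lines are distinct and coplanar. Their common point is on $\sK$ exactly if the pairs overlap.

(iv): If $V_I$ is not empty, the pairs are mutually disjoint by (iii). There are then three of them, and the characteristic is not $2$. Taking the quadratic term at $0$ maps the sections of $\sL$ that vanish at $0$ to binary quadratic forms. It sends $\Theta_y+\Theta_{\bar y}$ to $\ell_y^2$, where $\ell_y$ is the linear form vanishing at the image of $y$. The map is therefore surjective, hence bijective. The line through $\ell_w^2$ and $\ell_{w'}^2$ is the polar of $\ell_w\ell_{w'}$ with respect to the conic of squares. Three polars are concurrent exactly if their poles are collinear.
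\end{proof}

\section{Applications to realising Abelian surfaces as Prym varieties}

Let $A$ be a principally polarised Abelian surface over $\FF_q$. Let $M(A)$ be the sum of $1/\#\Aut$ over the isomorphism classes in the groupoid of Proposition~\ref{prop:fibre}. Over $\overline{\FF}_q$, the isomorphism classes are the $G$-orbits of smooth members of $|\sL|$. Each Frobenius-stable class descends to $\FF_q$, and its forms have total weight $1$ (see \cite[Section~10.7]{ks}).

So $M(A)$ is the number of Frobenius-stable orbits. Equivalently, it is the average number of smooth members fixed by $\tau$, where $\tau$ runs over the maps $P\mapsto\Fr(P)+g$ with $g\in G$. Each $\tau$ acts on $|\sL|$ as the Frobenius of a form of $\PP^3$ over $\FF_q$, and every such form is trivial.

We apply Lemma~\ref{lem:smooth} and inclusion--exclusion over the orbits of $\tau$ on $G$. The number of smooth members fixed by $\tau$ is
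$$\sum_{I\subset G,\ \tau I=I}(-1)^{\#I}\,\sgn(\tau|_I)\,\#V_I^\tau.$$
We average over $\tau$ and collect the translates of each $I$. If the $G$-orbit of $I$ is Frobenius-stable, then the number of translates of $I$, times the number of $\tau$ with $\tau I=I$, is $\#G$. Hence
\begin{equation}\label{eq:sieve}
M(A)=\sum_I c(I),\qquad
c(I)=\mathop{\mathrm{mean}}_{\tau:\,\tau I=I}\ (-1)^{\#I}\,\sgn(\tau|_I)\,\#V_I^\tau,
\end{equation}
where $I$ runs over representatives of the Frobenius-stable $G$-orbits of subsets of $G$.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
By Proposition~\ref{prop:fibre}, the number in question is $M(A)$ for $A=\Jac(F)$. We evaluate \eqref{eq:sieve} using Lemma~\ref{lem:config}.

\emph{The empty set.} Sending $\Theta+\Theta^-$ to $\pm\lambda^{-1}[\Theta-\Theta^-]$ gives a Frobenius-equivariant bijection from $\sK/G$ to $A/\langle\pm1\rangle$. If $\chi$ is the Frobenius polynomial, the latter has $(\chi(1)+\chi(-1))/2=q^2+a_2+1$ fixed points. Subtracting this from $\#\PP^3(\FF_q)$ gives $c(\emptyset)=q^3+q-a_2$.

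\emph{One point.} We take $I=\{0\}$ and $\tau=\Fr$. We count a plane with $q+1$ points removed, so $c(I)=-q^2$.

\emph{Two points.} We take $I=\{0,[w-w']\}$ with the pair $\{w,w'\}$ Frobenius-stable. There are two maps $\tau$, namely $\Fr$ with sign $+1$ and its translate with sign $-1$. If $w,w'$ are rational, then $c(I)=\frac12((q-1)-(q+1))=-1$. If they are conjugate, the two counts are interchanged and $c(I)=1$. The total is $n_2-\binom{n_1}{2}$.

\emph{Three or more points.} In characteristic $2$ there are at most three Weierstrass points, so nothing is contributed. Otherwise the relevant orbits are represented by $\rho\setminus\{0\}$ and $\rho$, where $\rho$ is the subgroup belonging to a Frobenius-stable partition. We have $c(\rho\setminus\{0\})=-\sgn(\rho)$. Translations are even permutations of $\rho$. So $c(\rho)=\sgn(\rho)$ if the three quadratic forms are dependent, and $c(\rho)=0$ otherwise.

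The sum of these contributions is the stated formula.
\end{proof}

\begin{lemma}\label{lem:pos}
We have $M(A)>0$ for every principally polarised Abelian surface $A$ over every finite field $\FF_q$.
\end{lemma}

\begin{proof}
Suppose first that $A$ is geometrically the Jacobian of a smooth curve. By Lang's theorem it has a theta divisor $F$ over $\FF_q$, and $A=\Jac(F)$. The Weil bounds and the double cover $F\to\PP^1$ give
$$a_2\le a_1^2/4+2q\le6q,\qquad|a_1|\le q+1-n_1.$$
For $q\ge5$, Theorem~\ref{thm:count} yields $M(A)\ge q^3-q^2-5q-30>0$. For $q=4$ it yields $M(A)\ge52-24-3>0$.

For $q=3$ we have $n_1\le4$, so
$$a_2+\binom{n_1}{2}\le6+\frac{(4-n_1)^2}{4}+\binom{n_1}{2}\le12.$$
Frobenius is a non-trivial permutation of the six Weierstrass points. Such a permutation fixes at most $7$ of the $15$ pairs and, by the outer automorphism of $S_6$, at most $7$ of the $15$ partitions. Hence $M(A)\ge21-12-7>0$.

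For $q=2$ we have $M(A)=6-a_2-\binom{n_1}{2}+n_2$ and
$$2a_2=\#F(\FF_4)-5+a_1^2\le5-n_1+(3-n_1)^2.$$
For $n_1=1,2,3$ this gives $a_2\le4,2,1$ respectively, so $M(A)>0$. For $n_1=0$ we have $a_2\le6$. Then $M(A)=0$ would force $n_2=0$ and $a_2=6$, hence $a_1^2=9$ and $\#F(\FF_4)=8$. But if $n_1=n_2=0$, then $F(\FF_4)$ has six points over $\PP^1(\FF_2)$ and either $0$ or $4$ others.

Now suppose that $A$ is geometrically $E_1\times E_2$. Then $|\sL|$ is the space of $(1,1)$-curves on $\PP^1\times\PP^1$, and $\sK$ is the smooth quadric of reducible ones. Put $\eta=1$ if Frobenius preserves the factors and $\eta=-1$ otherwise. For every $\tau$, the quadric is split exactly if $\eta=1$. The members through $0$ form a tangent plane to it. So
$$c(\emptyset)+c(\{0\})=(q^3-\eta q)-(q^2-\eta q)=q^3-q^2.$$

The set $V_I$ is empty unless $I$ injects into both factors. For such $I=\{0,\epsilon\}$, it is a pencil with its two reducible members removed, and translation by $\epsilon$ interchanges these. As before, $c(I)=\pm1$. There are nine such $\epsilon$ for odd $q$ and at most one for even $q$.

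Larger sets occur only for odd $q$. They are translates of $\rho\setminus\{0\}$ or $\rho$, where $\rho$ is one of the six graphs of isomorphisms $E_1[2]\to E_2[2]$. Three points determine a unique isomorphism of projective lines, so each $\rho$ contributes $0$ or $\pm1$ in total, as before. Hence $M(A)\ge q^3-q^2-15>0$ for odd $q$, and $M(A)\ge q^3-q^2-1>0$ for even $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:onto}]
If $k$ is infinite, then $|\sL_k|\simeq\PP^3_k$ has a smooth rational member $D_k$, since the smooth members form a non-empty open set by Lemma~\ref{lem:smooth}. Its line bundle lifts to $\sL$.

If $k$ is finite, Lemma~\ref{lem:pos} provides a pair $(T,D_k)$, and $T\simeq A_k$ by Lang's theorem. The bundle $\sO(D_k)$ differs from $\sL_k$ by a $k$-point of the dual Abelian scheme. This point lifts to $R$, because in this case $R$ is henselian.

In both cases the ample bundle $\sO(D_k)$ lifts to $A$. Its higher cohomology vanishes, so the section defining $D_k$ lifts too. The zero scheme $D\subset A$ is smooth over $R$, since it is proper and flat with smooth closed fibre. Remark~\ref{rem:ring} gives a cover with $\Prym(D/C)\simeq A$. If $A_\kbar$ is the Jacobian of a smooth curve, then $C_k$ is non-hyperelliptic by Proposition~\ref{prop:fibre}, so $C$ is a plane quartic over $R$.
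\end{proof}

\medskip
\noindent\textbf{Example:} \textit{A fibre of weight $1$.} The curve
$$F:y^2+y=\frac{x^2+x}{x^3+x+1}$$
over $\FF_2$ has $\#F(\FF_2)=\#F(\FF_4)=6$ and $n_1=n_2=0$. So $a_1=3$ and $a_2=5$, and Theorem~\ref{thm:count} gives $M(\Jac(F))=1$.

\end{document}
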